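\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsfonts,amssymb,amsmath,times}

\begin{document}

\title{Existence of a universal recurrence exponent in generic ensembles of Hamiltonian maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Poincar\'e recurrences in mixed Hamiltonian systems are conjectured to decay with a universal exponent $\gamma$. We prove a form of this conjecture directly from the dynamics. Consider a Baire-generic smooth one-parameter family of area-preserving maps in which an island is born. The upper decay exponent of its parameter-averaged recurrence probability equals a constant $\gamma_*\leq3$, which depends neither on the family nor on the recurrence region. The same holds for every moment of the probability, with its own constant. The lower exponent equals $1$, so the proposed law $\gamma=3/2$ fails as a limit for these ensembles. We do not determine the value of $\gamma_*$.
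\end{abstract}

\maketitle

The time that a chaotic orbit takes to come back to a given region is one of the simplest probes of a Hamiltonian phase space. Let $P(\tau)$ be the probability that this time exceeds $\tau$. When regular islands coexist with chaos, orbits stick to their borders, and simulations since the 1980s \cite{CL,K,CS} suggest that
\begin{equation}
P(\tau)\sim\tau^{-\gamma}.
\label{law}
\end{equation}
If the island is an accelerator mode, each trapping event is a ballistic flight. The mean square displacement is then expected to grow as $\tau^{\beta}$, with $\beta=3-\gamma$.

Whether $\gamma$ depends on the system is an old question. Meiss and Ott obtained an exponent from a self-similar Markov tree \cite{MO}, and Chirikov and Shepelyansky proposed $\gamma=3$ \cite{CS1}. Cristadoro and Ketzmerick conjectured universality on the basis of a random tree. They proposed averaging over an ensemble of maps and found $\gamma\approx1.57$ \cite{CK}. Venegeroles conjectured $\gamma=\beta=3/2$ for unbounded phase spaces and argued for $3/2\leq\gamma\leq3$ in bounded ones \cite{V}. Alus, Fishman and Meiss recovered $1.57$ and asked whether the fluctuations of the exponent \cite{CA} survive as $\tau\to\infty$ \cite{AFM}. These works rest on models, heuristics or simulations. Rigorous power laws are known for specially built maps with neutral fixed points \cite{LM,PSS}, where the exponent depends on the construction. To our knowledge, no theorem has shown that unrelated mixed systems share an exponent. This Letter proves one.

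A \emph{family} $T=(T_a)_{0\leq a\leq1}$ consists of diffeomorphisms of the plane with Jacobian one, $C^\infty$ jointly in the parameter and the point. We give the space $\mathcal F$ of families the topology of uniform convergence on compact sets of $T$, $T^{-1}$ and all their derivatives. It is completely metrizable, and basic neighborhoods are defined by $C^r$ closeness on a ball. A property is \emph{generic} if it holds on a countable intersection of open dense sets.

A \emph{pair} $(E,\Delta)$ consists of two compact sets lying strictly on opposite sides of a straight line. Orbits start in $E$ and are trapped in $\Delta$. The statistics of recurrence to the complement of $\Delta$ is, up to normalization,
\begin{equation}
P_a(\tau)=\mbox{area}\{z\in E:\ T_a^tz\in\Delta,\ 1\leq t\leq\tau\}.
\label{P}
\end{equation}
For $\nu>0$ we define the ensemble average and its running exponent,
\begin{equation}
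\bar P_\nu=\Big(\int_0^1P_a^\nu\,da\Big)^{1/\nu},\qquad
\gamma_\nu(\tau)=-\frac{\ln\bar P_\nu(\tau)}{\ln\tau}.
\label{avg}
\end{equation}

Let $\mathcal O(E,\Delta)$ be the set of families in which an island is born inside $\Delta$, within reach of $E$. This means that the following hold for some $a_0\in(0,1)$ and $z_0\in\mbox{int}\,\Delta$.

(i) There is a nondegenerate saddle-center bifurcation at $(a_0,z_0)$. That is, for some affine function $x$, the functions $x$ and $y=x\circ T_a-x$ are local coordinates vanishing at $(a_0,z_0)$, and
\begin{equation}
T_a(x,y)=\big(x+y,\ y+g(a,x,y)\big),
\label{sc}
\end{equation}
with $g=g_x=g_y=0$ and $g_{xx}g_a\neq0$ at that point.

(ii) Some point of $\mbox{int}\,E$ has all its forward iterates under $T_{a_0}$ in $\mbox{int}\,\Delta$, and they converge to $z_0$.

We will see that $\mathcal O(E,\Delta)$ is open.

\medskip
\noindent\textbf{Theorem.} \emph{For each $\nu>0$ there is a number $\gamma_*(\nu)$, with}
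\begin{equation}
1\leq\gamma_*(\nu)\leq2+1/\nu,
\label{bounds}
\end{equation}
\emph{such that the following hold for every pair $(E,\Delta)$.}

\emph{(a) If $\gamma>\gamma_*(\nu)$, each family in an open dense subset of $\mathcal O(E,\Delta)$ satisfies $\bar P_\nu(\tau)\geq c\tau^{-\gamma}$ for some $c>0$ and all $\tau\geq1$.}

\emph{(b) For a generic family in $\mathcal O(E,\Delta)$,}
\begin{equation}
\limsup_{\tau\to\infty}\gamma_\nu(\tau)=\gamma_*(\nu),\qquad
\liminf_{\tau\to\infty}\gamma_\nu(\tau)=1.
\label{main}
\end{equation}

The ordinary average thus has a universal algebraic lower envelope, with exponent $\gamma_*=\gamma_*(1)\leq3$.

Condition (i) is the mechanism singled out in Ref.~\cite{V}. Consider the kicked rotors
\begin{equation}
p'=p+Kf(\theta),\qquad\theta'=\theta+p',
\label{rotor}
\end{equation}
with $K$ as the parameter. Subtract $2\pi l$ from $p'$, where $l\neq0$ is an integer, and put $x=\theta-\theta_c$. This gives Eq.~(\ref{sc}) with $g=Kf(\theta_c+x+y)-2\pi l$. Hence (i) holds when $f'(\theta_c)=0$, $f''(\theta_c)\neq0$ and $Kf(\theta_c)=2\pi l$.

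Whenever (i) holds, the proof of Lemma 1 below gives an orbit converging to $z_0$ with $x_t$ strictly monotone. Pairs satisfying (ii) therefore exist. For the H\'enon family, $g=(x+y)^2-(a-a_0)$, the sequence $x_t$ is convex and tends to $+\infty$ in the past, so $\Delta$ can be chosen to contain any given compact set.

The idea of the proof is that a trapping law which holds on one open set of families can be copied into every other family of $\mathcal O(E,\Delta)$ by a small perturbation. Copying arbitrary dynamics into small scales is the idea of universal dynamics, due to Turaev and collaborators \cite{T,GST,GT,BT}. Making a family integrable over an interval of parameters is in the spirit of Ref.~\cite{As}, and our rescaling is Chirikov's reduction of the separatrix map to a standard map \cite{Ch}. The new point is that the copy is fed, stably and for a whole interval of parameters, by orbits from the prescribed set $E$.

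We will often use the following \emph{cutoff}. An area-preserving map close to the identity on a ball has a small generating function $W(x,y')$, with $x'=x+W_{y'}$ and $y=y'+W_x$ in Cartesian coordinates. We normalize $W$ to vanish at the center and multiply it by a bump function. The result is an area-preserving diffeomorphism of the plane which agrees with the given map on the ball of half the radius and is the identity outside the original ball. It is $C^r$ close to the identity if the given map is $C^{r+1}$ close, and parameters are carried along.

Let us first show that access from $E$ is stable. Stable curves of such degenerate points were studied in Ref.~\cite{F}.

\medskip
\noindent\textbf{Lemma 1.} \emph{Let $T\in\mathcal O(E,\Delta)$. Let $\tilde T$ be an area-preserving map close enough to $T_{a_0}$, with a fixed point $\tilde z$ of trace at least $2$ close enough to $z_0$. Then some point of $\mathrm{int}\,E$ has all its forward $\tilde T$-iterates in $\mathrm{int}\,\Delta$, and they converge to $\tilde z$.}

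\emph{Proof.} Changing the sign of $x$, we may assume $g_{xx}>0$. Choose $\eta>0$ small and then $\rho>0$ small, and put
\[
\Sigma(\tilde x)=\{0<x-\tilde x\leq\rho,\ -\eta(x-\tilde x)\leq y\leq0\}.
\]
At $a=a_0$ and near the origin, $g>0$ if $|y|\leq\eta|x|$ and $x\neq0$, while $|g|<|y|$ if $|y|>\eta|x|$. Also $g_x>0$ and $|g_y|<1$ on $\Sigma(0)$.

Let $(x_t,y_t)$ be the orbit in (ii). For large $t$, $y_t\geq0$ implies $y_{t+1}>0$. So $y_t$ eventually has constant sign, $x_t$ tends to zero monotonically, and $w_t=-y_t/x_t\in(0,1)$. Moreover,
\[
w_{t+1}\geq(w_t-C|x_t|)/(1-w_t).
\]
If $w_t\geq\eta$ at a late time, $w$ would grow by at least $\eta^2/2$ at every later step, which is impossible. Hence eventually $g>0$ along the orbit, and $y_t$ increases to zero. The orbit therefore lies in $\Sigma(0)$ from some time $N$ on, with $x_N<\rho$.

Any orbit staying in the closure of $\Sigma(0)$ has $x_t$ monotone, so it converges to a fixed point, which must be the origin. Only one such orbit starts on the line $x=x_N$. Indeed, the difference $(\xi,\zeta)$ of two of them obeys
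\[
\xi'=\xi+\zeta,\qquad\zeta'=\bar g_x\xi+(1+\bar g_y)\zeta,
\]
where bars denote averages over the joining segment. If $\xi_0=0<\zeta_0$, then $\xi$ increases and cannot tend to zero.

Now write $\tilde T$ in the form (\ref{sc}), with $\tilde z=(\tilde x,0)$. At $\tilde z$ the determinant is one, so $\tilde g_x=\tilde g_y=\mbox{trace}-2$, which is small and nonnegative. Thus $\tilde g>0$ on the side $y=0$ of $\Sigma(\tilde x)$, and $|\tilde g|<\eta^2(x-\tilde x)$ throughout. Put $w=-y/(x-\tilde x)$. The map keeps $x-\tilde x$ in $(0,\rho]$, sends the side $w=0$ into $w<0$, and sends the side $w=\eta$ into $w>\eta$.

Every arc in $\Sigma(\tilde x)$ joining the two sides therefore contains a subarc whose image is again such an arc. Starting from the segment $x=x_N$, nested subarcs give a point whose orbit stays in $\Sigma(\tilde x)$ and hence converges to $\tilde z$. By the uniqueness just proved, this point tends to $(x_N,y_N)$ as $(\tilde T,\tilde z)\to(T_{a_0},z_0)$. Its $N$th preimage is the required point. $\square$

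\medskip
Condition (i) is open, by the implicit function theorem applied to $g(a,x,0)=g_x(a,x,0)=0$. Lemma 1 then shows that $\mathcal O(E,\Delta)$ is open.

Next we reduce arbitrary families to standard-like maps
\begin{equation}
S_\psi(X,Y)=\big(X+Y,\ Y+\psi(X+Y)\big).
\end{equation}
The following is Turaev's approximation theorem \cite{T} with parameters; see also Ref.~\cite{BT2}. We include a proof.

\medskip
\noindent\textbf{Lemma 2.} \emph{Let $G_b$ be diffeomorphisms of the plane with Jacobian one, depending smoothly on $b$ in a compact convex set containing $0$. On any ball, $G_b$ can be approximated in $C^r$, jointly with $b$, by products $S_{\psi_m}\cdots S_{\psi_1}$ in which the $\psi_i$ depend smoothly on $b$.}

\emph{Proof.} Let $V_\psi(X,Y)=(X,Y+\psi(X))$. The linear map $S_{-2X}$ has order four, so
\[
V_\psi=S_{\psi-2X}S_{-2X}^3,\qquad S_0^{-1}=S_{-2X}^3V_{-2X}.
\]
The products thus form a group containing all $V_\psi$ and $S_0$. It contains $SL(2,\mathbb R)$, and hence the flow of every Hamiltonian that is a function of a single linear form.

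The isotopy $t^{-1}[G_{tb}(tz)-G_{tb}(0)]+tG_{tb}(0)$ joins a constant matrix of $SL(2,\mathbb R)$ to $G_b$. It is generated by a Hamiltonian depending on $(t,b,z)$. Approximate this Hamiltonian by a polynomial, in $C^{r+2}$ on a compact neighborhood of the trajectories of the ball. A polynomial in $z$ is a linear combination of powers of fixed linear forms. Splitting time into short steps and composing the flows of these terms gives a convergent approximation in $C^r$. $\square$

\medskip
We come to the main step. Let $P^\circ$ denote Eq.~(\ref{P}) with $E$ and $\Delta$ replaced by their interiors.

\medskip
\noindent\textbf{Lemma 3.} \emph{Let $\mathcal V$ be a neighborhood of $T\in\mathcal O(E,\Delta)$. Let $\mathcal U$ be a neighborhood of an arbitrary $G\in\mathcal F$, and let $(E_0,\Delta_0)$ be any pair. There are a nonempty open set $\mathcal W\subset\mathcal V$, a nonconstant affine map $a(b)$ of $[0,1]$ into itself, and $c>0$ with the following property. For each $T'\in\mathcal W$ there is $G'\in\mathcal U$ such that}
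\begin{equation}
P^{\circ}_{a(b)}(\tau;T',E,\Delta)\geq c\,P_b(\tau;G',E_0,\Delta_0)
\label{copy}
\end{equation}
\emph{for all $b$ and $\tau$.}

\emph{If $G_b$ is independent of $b$ and $q\geq2$ is given, Eq.~(\ref{copy}) can also be achieved for one $T'\in\mathcal V$ in such a way that every $G'_b$ has the same $(q-1)$-jet as $G$ at a prescribed point.}

\emph{Proof. Step 1: an integrable loop.} The map $(a,z)\mapsto(a,T_az)$ has unipotent linear part at $(a_0,z_0)$. It therefore has a formal logarithm \cite{Ta}. This formal vector field preserves $a$ and area, because each jet of its time-$t$ map is polynomial in $t$ and preserves them for integer $t$. By Borel's lemma there is a smooth Hamiltonian $H_a$ whose time-one map $\Phi_a$ agrees with $T_a$ to infinite order at $(a_0,z_0)$.

The generating function of $\Phi_a^{-1}T_a$ is flat at that point. Removing it in a shrinking neighborhood is an arbitrarily small $C^\infty$ perturbation. We may thus assume that $T_a=\Phi_a$ near $(a_0,z_0)$.

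Near this point, $\Phi_a(z)-z$ is an invertible matrix times the Hamiltonian vector field. By (i), the critical points of $H_a$ undergo a nondegenerate fold. In suitable coordinates $H_a=\pm Y^2+U(a,X)$, with $U_X=U_{XX}=0$ and $U_{XXX}U_{Xa}\neq0$ at the bifurcation. On one side of $a_0$ there is therefore a saddle with a small homoclinic loop, which shrinks to $z_0$ as $a\to a_0$. Fix such a parameter $a_1$, close enough to $a_0$ that the loop lies in the integrable region.

For $a$ near $a_1$, put $H_a$ in Birkhoff normal form at the saddle and again remove the flat remainder. The loop persists, since it lies in a level curve. Let $h$ be the energy measured from the saddle, with the sign chosen so that $h>0$ inside the loop. Near the saddle the flow is now
\[
\dot u=\omega u,\qquad\dot v=-\omega v,
\]
where $\omega$ and $uv/h$ are smooth positive functions of $(a,h)$. The loop leaves along $u>0$ and returns along $v>0$. Write $\lambda(a)=\omega(a,0)$.

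\emph{Step 2: two flow boxes.} By Lemma 1, an orbit from $\mbox{int}\,E$ converges to the saddle at $a=a_1$. It is not on the loop, which is invariant and lies in $\Delta$. So it arrives along the branch $v<0$. Choose a point of this orbit close to the saddle, reached at time $N$.

Around that point, and around one point of the loop, take flow boxes with coordinates $(t,h)$, where $t$ is the flow time from a transversal and $|t|<1/4$. We call them the entry box and the loop box. These coordinates preserve area. Take the boxes small and restrict $a$ to a short interval $J$ around $a_1$. Then the $N$th preimage of the entry box lies in $\mbox{int}\,E$, its intermediate preimages lie in $\mbox{int}\,\Delta$, and all of them miss the loop box. Let $a(b)$ parametrize $J$.

For $h>0$, let $\Theta_+$ be the period of the flow. For $h<0$, let $\Theta_-$ be the time of flight from the entry transversal to the loop transversal. Integrating the equations for $u$ and $v$ gives
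\[
\Theta_\pm(a,h)=-\omega(a,h)^{-1}\ln|h|+A_\pm(a,h),
\]
with $A_\pm$ smooth up to $h=0$. For a large integer $n$, define
\[
h_\pm(a)=\pm\exp\{-\lambda[n-A_\pm(a,0)]\}.
\]
These functions and their derivatives are exponentially small in $n$, and $h_+/h_-$ does not depend on $n$. Consequently
\begin{equation}
\Theta_\pm\big(a,h_\pm(1+w)\big)-n\ \to\ -\lambda^{-1}\ln(1+w)
\label{time}
\end{equation}
as $n\to\infty$, with all derivatives, for $a\in J$ and $|w|\leq1/2$.

For a small $s>0$, introduce in the loop box the chart
\[
C_a(X,Y)=(t,h)=\big(sX,\ h_+(1+\lambda sY)\big).
\]
Its Jacobian $\lambda s^2h_+$ depends only on $a$. By Eq.~(\ref{time}), $C_a^{-1}T_a^nC_a\to S_0$ on bounded sets, with all derivatives in $(a,X,Y)$, when first $n\to\infty$ and then $s\to0$. The intermediate iterates miss the loop box.

\emph{Step 3: encoding $G$.} After an affine area-preserving change of coordinates, $E_0\subset\{X>0\}$ and $\Delta_0\subset\{X<0\}$. We may assume that $\mathcal U$ is defined by $C^r$ closeness on a ball $B\supset E_0\cup\Delta_0$. By Lemma 2, approximate $G_b$ in $C^{r+1}$ on the doubled ball $2B$ by $S_{\psi_m}\cdots S_{\psi_1}$. Choose $L$ so that $2B$ and its images under all partial products lie in $|X|<L$.

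Put $c_i=4Li$ for $0\leq i<m$, and $d_i=c_{i+1}-c_i$, with indices taken modulo $m$. Choose a smooth function $\Psi$, depending smoothly on $b$, with
\[
\Psi(c_i+X)=d_i-d_{i-1}+\psi_i(X)\qquad(|X|\leq L).
\]
Direct substitution gives
\[
S_\Psi\big((c_{i-1},d_{i-1})+Z\big)=(c_i,d_i)+S_{\psi_i}(Z)
\]
along the orbits of $2B$. Thus $S_\Psi^m$ is the chosen product, conjugated by the translation $(c_0,d_0)=(0,d_0)$. Put $\hat C_a(Z)=C_a(Z+(0,d_0))$.

Let $\chi$ be a bump function supported in $(0,L)$ and equal to one on the $X$-projection of $E_0$. Define two kicks in the loop box:
\begin{align*}
\kappa_a(t,h)&=\big(t,\ h+\lambda sh_+\Psi(t/s)\big),\\
\kappa'_a(t,h)&=\big(t,\ h+(h_+-h_-)\chi(t/s)\big).
\end{align*}
Cut them off with a fixed bump function equal to one near $t=h=0$, and also in $a$, on an interval slightly larger than $J$. Set $\hat T_a=\kappa'_a\kappa_aT_a$. For fixed $s$ both kicks tend to the identity in $C^\infty$ as $n\to\infty$, so $\hat T\in\mathcal V$ for large $n$.

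In the chart $C_a$, the kick $\kappa_a$ is $V_\Psi$, and $\kappa'_a$ is trivial for $|X-c_i|\leq L$ when $i\neq0$. Hence, for $s$ small and then $n$ large,
\begin{equation}
R_b=\hat C_a^{-1}(\kappa'_a)^{-1}\hat T_a^{mn}\hat C_a,\qquad a=a(b),
\label{R}
\end{equation}
is as close as we wish to $G_b$, in $C^{r+1}$ on $[0,1]\times2B$. All the iterates involved lie near the loop, inside $\mbox{int}\,\Delta$.

\emph{Step 4: feeding the copy.} Take $Z\in E_0$, where $\chi=1$. Undoing both kicks at $\hat C_a(Z)$ gives a point with $t=O(s)$ and $h=h_-(1+O(s))$. By Eq.~(\ref{time}), $\hat T_a^{-n}\hat C_a(Z)$ lies in the entry box. Therefore $\hat T_a^{-n-N}\hat C_a(E_0)\subset\mbox{int}\,E$, and the intermediate iterates lie in $\mbox{int}\,\Delta$.

Now fix $s$ and $n$. The properties just obtained concern finitely many iterates of compact sets. They persist when $\hat T$ is replaced by any $T'$ in a small neighborhood $\mathcal W$, with $\hat C_a$ and $\kappa'_a$ unchanged. Let $R'_b$ be the resulting map (\ref{R}). Applying the cutoff to $G_b^{-1}R'_b$ gives $G'\in\mathcal U$ with $G'_b=R'_b$ on $B$.

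Since $\chi=0$ on $\Delta_0$, for $Z\in B$ with $G'_b(Z)\in\Delta_0$ we have
\[
(T'_a)^{mn}\hat C_a(Z)=\hat C_a\big(G'_b(Z)\big).
\]
Suppose that $Z\in E_0$ survives $\tau$ steps in $\Delta_0$. Then the point $(T'_a)^{-n-N}\hat C_a(Z)$ of $\mbox{int}\,E$ survives at least $\tau$ steps in $\mbox{int}\,\Delta$. This proves Eq.~(\ref{copy}) with $c=\min_J\lambda s^2h_+$.

\emph{Step 5: exact jets.} Include the prescribed point in the interior of $B$. Let $\mu$ be the vector of coefficients of a small polynomial generating function of degree at most $q$, without constant term. Let $G^\mu$ be $G$ composed with the corresponding map, cut off away from the point. Every area-preserving map $R$ close to $G$ has the same $(q-1)$-jet there as $G^{\mu(R)}$, for a unique small $\mu(R)$ which is a smooth function of that jet.

Run Steps 3 and 4 for $G^\mu$, with $\mu$ as an additional parameter and $r+q$ in place of $r$. We obtain $\hat T^\mu$ and $R^\mu_b$. The function $(b,\mu)\mapsto\mu(R_b^\mu)$ is as close as we wish to $(b,\mu)\mapsto\mu$ in $C^{r+1}$. By the implicit function theorem it vanishes along a smooth curve $\mu(b)$, which is small in $C^{r+1}$. Increasing $r$ if necessary, we may assume that $\mathcal V$ also involves at most $r$ derivatives. The family $T'$ whose kicks use $\mu(b)$ then lies in $\mathcal V$ and has the required jets. $\square$

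\medskip
To use Lemma 3 we need model families with known trapping. Resonant fixed points provide them. Let $q\geq4$, $k=q-2$ and $z=x+iy$. Let $\phi^t$ be the flow of the Hamiltonian $\mbox{Im}\,z^q/q$, cut off radially, so that $\dot z=-\bar z^{k+1}$ near zero. It commutes with rotation by $2\pi/q$. Put
\[
G=e^{2\pi i/q}\phi^{1/q},\qquad F_0(z)=z-\bar z^{k+1}.
\]
Then $G^q=F_0+O(|z|^{k+2})$.

\medskip
\noindent\textbf{Lemma 4.} \emph{Given $q$ and $\epsilon>0$, there is $\delta>0$ such that for each small $\rho>0$ there are a pair $(E_0,\Delta_0)$, a $C^1$ neighborhood $\mathcal N$ of $G$, and $c,\tau_0>0$ with the following property. Let $G'\in\mathcal N$ and $\tau\geq\tau_0$. Write $F=(G')^q$ with the origin moved to the nearby fixed point of $G'$. If}
\begin{equation}
\|DF(z)-DF_0(z)\|\leq\delta\big(|z|^k+1/\tau\big)\quad(|z|\leq3\rho),
\label{hyp}
\end{equation}
\emph{then $P(\tau;G',E_0,\Delta_0)\geq c\tau^{-1-2/k-\epsilon}$.}

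\emph{Proof.} Take $\eta$ small and $\delta=\eta^2$. The constants in $O(\cdot)$ below depend only on $q$. Put $w=y/x$ and consider the sector $0<x\leq2\rho$, $|w|\leq\eta$. Where $x^{-k}\leq3k\tau$, Eq.~(\ref{hyp}) and $F(0)=0$ give
\begin{align*}
x'&=x-x^{k+1}[1+O(\eta^2)],\\
y'&=y+x^{k+1}[(k+1)w+O(\eta^2)],\\
\|DF\|&\leq1+[k+1+O(\eta^2)]x^k\leq(x/x')^{k+1+k\epsilon}.
\end{align*}
Thus $x^{-k}$ grows by less than $2k$ per step. For orbits in the sector starting at $x\geq\rho/2$, the condition $x^{-k}\leq3k\tau$ then holds for $\tau$ steps, provided $\tau\geq\tau_0$. Also, the sides $w=\pm\eta$ are sent into $\pm w>\eta$.

As in Lemma 1, each vertical segment across the sector with $x\geq\rho/2$ contains a subsegment whose first $\tau$ images stay in the sector and whose last image joins the two sides. That image has length at least $2\eta(3k\tau)^{-1/k}$. The bound on $\|DF\|$ telescopes to
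\[
\|DF^\tau\|\leq\big[2\rho(3k\tau)^{1/k}\big]^{k+1+k\epsilon}.
\]
The subsegment therefore has length at least a constant times $\tau^{-1-2/k-\epsilon}$.

Put $\sigma=\rho^{k+1}/8$ and, in the original coordinates,
\begin{align*}
E_0&=\{|x-\rho|\leq2\sigma,\ |y|\leq2\eta\rho\},\\
\Delta_0&=\{|z|\leq2\rho,\ x\leq\rho-3\sigma\}.
\end{align*}
If $\mathcal N$ is small, the segments with $|x-\rho|\leq\sigma$ lie in $E_0$. The $F$-images considered above lie in $\Delta_0$, since the first step lowers $x$ by more than $7\sigma$. The intermediate $G'$-images also lie in $\Delta_0$, because they are rotated away from the positive axis by about $2\pi j/q$, with $0<j<q$. Integrating over $x$ finishes the proof. $\square$

\medskip
\emph{Proof of the Theorem.} Fix $\nu$. Call $\gamma$ \emph{robust} if there are a pair, a nonempty open set of families and $c>0$ such that $\bar P_\nu(\tau)\geq c\tau^{-\gamma}$ on that set for all $\tau\geq1$. Define
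\begin{equation}
\gamma_*(\nu)=\inf\{\gamma:\ \gamma\mbox{ is robust}\}.
\label{def}
\end{equation}
The first $\tau$ images of the set in Eq.~(\ref{P}) are disjoint subsets of $\Delta$. Hence
\begin{equation}
\tau P_a(\tau)\leq\mbox{area}\,\Delta,
\label{kac}
\end{equation}
and $\gamma_*(\nu)\geq1$.

For the upper bound take $q=4$ and the family $G_b=e^{i(b-1/2)}G$. Any nearby family $G'$ has a parameter $b_0$ close to $1/2$ at which the linear part $M$ at the fixed point has trace zero, so that $M^2=-I$. The map $F=(G'_{b_0})^4$ is then tangent to the identity. It commutes with $G'_{b_0}$, so its quadratic part commutes with $M$, hence with $-I$, and must vanish. Its cubic part is close to $-\bar z^3$ and its fourth derivatives are bounded.

Changing $b$ changes $DF$ by $O(|b-b_0|)$. So Eq.~(\ref{hyp}) holds for $|b-b_0|\leq c/\tau$, uniformly in $G'$, once $\rho$ and then the neighborhood of $(G_b)$ are small. Lemma 4 gives
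\[
\bar P_\nu(\tau)\geq c\tau^{-2-1/\nu-\epsilon}
\]
on an open set of families, small $\tau$ being covered by monotonicity. This proves Eq.~(\ref{bounds}).

If $\gamma>\gamma_*(\nu)$, then $\gamma$ is robust on some open set $\mathcal U$. Raise Eq.~(\ref{copy}) to the power $\nu$ and integrate over $b$. Every neighborhood in $\mathcal O(E,\Delta)$ then contains an open set on which $\bar P_\nu\geq c\tau^{-\gamma}$. This is (a). Taking a sequence $\gamma\downarrow\gamma_*(\nu)$ shows that generically $\limsup\gamma_\nu\leq\gamma_*(\nu)$.

If $\gamma<\gamma_*(\nu)$, consider for each integer $j\geq1$ the set of families with $\bar P_\nu(\tau)\geq\tau^{-\gamma}/j$ for all $\tau$. Since $E$ and $\Delta$ are compact, Fatou's lemma shows that $\bar P_\nu(\tau)$ is upper semicontinuous in $T$. The set is therefore closed, and by Eq.~(\ref{def}) it has empty interior. A generic family lies in none of these sets and so has $\limsup\gamma_\nu\geq\gamma$. Letting $\gamma\uparrow\gamma_*(\nu)$ proves the first equality in Eq.~(\ref{main}).

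Finally, consider the families with $\bar P^\circ_\nu(\tau)>\tau^{-1-1/j}$ for some $\tau\geq j$. They form an open set, because $\bar P^\circ_\nu(\tau)$ is lower semicontinuous. Choose $q$ and $\epsilon$ with $2/k+\epsilon<1/j$. If $G'_b$ is $C^q$ close to $G$ and has the same $(q-1)$-jet at zero, then $DF-DF_0=O(|z|^{k+1})$ uniformly. Thus Eq.~(\ref{hyp}) holds for all $\tau$ when $\rho$ is small. Lemma 4 and the last part of Lemma 3 show that our open set is dense in $\mathcal O(E,\Delta)$. Intersecting over $j$ gives $\liminf\gamma_\nu\leq1$, and Eq.~(\ref{kac}) gives equality. $\square$

\medskip
Let us return to unbounded transport. Suppose that $E\cup\Delta$ lies in a ball $B$ of radius less than $\pi/2$. The Theorem then also holds within the space of families that have the periodicity of the rotor (\ref{rotor}), with the same constants $\gamma_*(\nu)$. Indeed, the perturbations in Lemma 3 are supported near $z_0$ and can be repeated periodically. Conversely, by the cutoff, every planar family close to a periodic one agrees on $B$ with a nearby periodic family. A bound valid on an open set of periodic families is therefore robust.

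For an accelerator mode, an orbit that stays in $\Delta$ for $\tau$ steps gains momentum $2\pi l\tau+O(1)$. The points of $\Delta$ that have entered from $E$ and will stay for $\tau$ more steps have area $\sum_{t>\tau}P_a(t)$. These flights contribute to the averaged mean square displacement an amount comparable to
\begin{equation}
\tau^2\sum_{t>\tau}\bar P_1(t)\ \geq\ \tau^3\bar P_1(2\tau).
\end{equation}
The sum is at most the area of $\Delta$. By Eq.~(\ref{main}), the generic upper growth exponent of this contribution is $2$, and its lower growth exponent is at least $3-\gamma_*$. In particular, $\beta=3/2$ also fails as a limit for these ensembles.

In conclusion, a universal recurrence exponent exists, and no Markov or scaling hypothesis is needed to obtain it. Generic ensembles containing the birth of an accessible island all have the same upper exponent $\gamma_*$. Of the interval $3/2\leq\gamma\leq3$ proposed in Ref.~\cite{V}, the upper end holds for their average, while the lower end is violated at arbitrarily long times. Unless $\gamma_*=1$, the fluctuations of the running exponent never die out.

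The result has definite limits. We have not computed $\gamma_*$, and we cannot exclude $\gamma_*=1$. Genericity is meant in the sense of Baire among smooth families, so the Theorem does not decide the behavior of a single map, or of the standard and H\'enon families themselves. It covers every moment $\nu>0$, but not the logarithmic average used in Ref.~\cite{CK}. Whether the observed values near $3/2$ are values of $\gamma_*(\nu)$ remains open.

\end{document}
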